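\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the nonexistence of\\ almost tight spherical $2e$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every spherical $2e$-design in $S^{d-1}$ has at least
\[
M(d,e)=\binom{d+e-1}{e}+\binom{d+e-2}{e-1}
\]
points, and those with exactly one point more are called \emph{almost tight}. Glazyrin and Nozaki showed that, for a fixed $e\geq2$, there are no almost tight $2e$-designs once $d$ is large enough. With the help of a computer, they also excluded every $d\geq3$ for $2\leq e\leq12$.

We give a short proof of both statements and remove the restriction $e\leq 12$. The $p$-adic valuation of one eigenvalue shows that $d$ must divide $e(e-1)$, and one test polynomial excludes the dimensions that remain. Hence there is no almost tight spherical $2e$-design in $S^{d-1}$ for any $e\geq2$ and $d\geq3$. No machine computation is needed.
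\end{abstract}

\section{Introduction}

Following Delsarte, Goethals, and Seidel \cite{DGS77}, we call a nonempty finite multiset $X$ in the unit sphere $S^{d-1}\subset\R^d$ a \emph{spherical $\tau$-design} if every polynomial of degree at most $\tau$ has the same average on $X$ as on the sphere. For $\tau=2e$, they proved the Fisher-type inequality
\[
|X|\geq M(d,e):=\binom{d+e-1}{e}+\binom{d+e-2}{e-1}.
\]
The design is \emph{tight} if $|X|=M(d,e)$ and \emph{almost tight} if $|X|=M(d,e)+1$. By a theorem of Bannai and Damerell \cite{BD79}, the tight case cannot occur when $e\geq3$ and $d\geq3$.

The almost tight case has been the subject of several recent papers. Gorbachev \cite{G26} excluded $(d,e)=(3,2)$. The preprint of Singh and Singh Parmar \cite{SS26} excludes $e=2,3$ for all $d\geq3$, the range $3\leq d\leq e+1$ for all $e$, and further families of parameters by means of Galois conjugation and Newton polygons.

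Glazyrin and Nozaki \cite[Theorems 4.1 and 4.3]{GN26} proved that, for every fixed $e\geq2$, almost tight $2e$-designs are absent from all sufficiently large dimensions. They split the design into two distance invariant $e$-distance sets. For $e=2$ they use strongly regular graphs. For $e\geq3$ they combine an integrality theorem of Larman--Rogers--Seidel type with the evaluation of a resultant, and conclude that a dimension $d\geq3e+1$ must divide a constant depending on $e$. This constant is $2^{17}3^3$ for $e=3$ and grows rapidly. Testing the remaining dimensions by computer, more than nine million of them for $e=12$, they obtain nonexistence for all $d\geq3$ and $2\leq e\leq12$ \cite[Theorems 4.1 and 4.5]{GN26}.

In this paper we show that \emph{no almost tight spherical $2e$-design exists in $S^{d-1}$ for any $e\geq2$ and $d\geq3$} (Theorem~\ref{thm:main}). To our knowledge, this was open for $e\geq13$. The main step is Theorem~\ref{thm:div}, which states that
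\[
d\mid e(e-1).
\]
This step alone gives the theorem of Glazyrin and Nozaki on large dimensions, in the explicit range $d>e(e-1)$. Its proof treats all $e\geq2$ at once. It rests on the fact that if all entries of a matrix have positive $p$-adic valuation, then so do its eigenvalues. The theory of $s$-distance sets, resultants, and irreducibility tests are not needed. The dimensions $3\leq d\leq e(e-1)$ are then excluded by a single inequality (Theorem~\ref{thm:small}).

Several ingredients come from earlier work. Lemma~\ref{lem:sign} appears in \cite[Section 3]{GN26} and \cite[Theorem 4.1]{SS26}, and goes back to Mimura \cite{M90} for $e=1$. We include the short proof by projections, as in \cite{SS26}. The idea of reducing the reproducing kernel modulo $d$ is taken from \cite{GN26}, and $p$-adic arguments were applied to this problem in \cite[Section 6]{SS26}. Theorem~\ref{thm:small} is modeled on the test functions of Boyvalenkov and Nikova \cite{BN98} for the Fisher-type bound, where the same threshold $d\leq e^2+1$ occurs; see also \cite{NN03} and \cite[Section 6.5]{GN26}. The range $d\leq e+1$ in \cite{SS26} comes from a related positivity argument, which uses a signed Gegenbauer sum of degree $e+3$ where we use the ordinary sum of degree $2e+3$. We do not consider the designs with at least $M(d,e)+2$ points that are also studied in \cite{GN26,SS26}.

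Section~\ref{sec:prelim} collects standard facts on Gegenbauer polynomials and designs. Section~\ref{sec:struct} describes the inner products of an almost tight design. Section~\ref{sec:non} contains the nonexistence proofs.

\section{Preliminaries}\label{sec:prelim}

We assume $d\geq3$ unless stated otherwise. Let $h_k$ be the dimension of the space of homogeneous harmonic polynomials of degree $k$ on $\R^d$. Choose a basis $\varphi_{k,1},\ldots,\varphi_{k,h_k}$ of this space that is orthonormal for the uniform probability measure on $S^{d-1}$. The Gegenbauer polynomial $G_k$, normalized by $G_k(1)=h_k$, satisfies the addition formula
\begin{equation}\label{eq:add}
G_k(\langle x,y\rangle)=\sum_{j=1}^{h_k}\varphi_{k,j}(x)\varphi_{k,j}(y)\qquad(x,y\in S^{d-1}).
\end{equation}
We also use the following classical formulas; see \cite[Sections 2 and 3]{DGS77} and \cite[Chapters 6 and 9]{AAR99}. The generating function is
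\begin{equation}\label{eq:gen}
\sum_{k\geq0}G_k(t)z^k=(1-z^2)(1-2tz+z^2)^{-d/2}.
\end{equation}
The polynomial $G_k$ has the parity of $k$, and $G_k(t)=\ell_k(t^k-s_kt^{k-2}+\cdots)$. The constants are
\begin{equation}\label{eq:const}
\ell_k=\prod_{i=0}^{k-1}\frac{d+2i}{i+1},\qquad
s_k=\frac{k(k-1)}{2(d+2k-4)},\qquad
h_k=\frac{d+2k-2}{d+k-2}\binom{d+k-2}{k}.
\end{equation}
Let $(f)_0$ be the coefficient of $G_0=1$ in the expansion of a polynomial $f(t)$ in the basis $G_0,G_1,\ldots$. Then $(f)_0=0$ for odd $f$, $(t^2)_0=1/d$, and
\begin{equation}\label{eq:orth}
(G_k^2)_0=h_k,\qquad (G_kG_l)_0=0\quad(k\neq l).
\end{equation}

For a multiset $X=\{x_1,\ldots,x_N\}$ in $S^{d-1}$ and a polynomial $F$, we write $F[X]$ for the $N\times N$ matrix with entries $F(\langle x_i,x_j\rangle)$. The all-ones vector is denoted by $\mathbf1$.

\begin{lemma}[\cite{DGS77}]\label{lem:proj}
Let $X$ be a spherical $2e$-design with $N$ points.
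\begin{enumerate}
\item[\textup{(1)}] The matrices $E_k=G_k[X]/N$, $0\leq k\leq e$, are orthogonal projections onto mutually orthogonal subspaces of dimensions $h_k$.
\item[\textup{(2)}] The sum of the entries of $G_k[X]$ is nonnegative for every $k$, and is zero for $1\leq k\leq2e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_k$ be the $N\times h_k$ matrix $(\varphi_{k,j}(x_i))$. By \eqref{eq:add}, $G_k[X]=H_kH_k^{\mathsf T}$. For $k,l\leq e$, the design property gives $H_k^{\mathsf T}H_k=NI$ and $H_k^{\mathsf T}H_l=0$ if $k\neq l$. This proves (1). The sum in (2) equals $\|H_k^{\mathsf T}\mathbf1\|^2$, and the design property gives $H_k^{\mathsf T}\mathbf1=0$ for $1\leq k\leq2e$.
\end{proof}

From now on, put $M=M(d,e)$ and
\[
R=G_0+G_1+\cdots+G_e.
\]
Define polynomials $C_n$ by $\sum_{n\geq 0}C_n(t)z^n=(1-2tz+z^2)^{-d/2}$. Dividing \eqref{eq:gen} by $1-z$, we see that $R=C_e+C_{e-1}$. In particular, $R(1)=M$.

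\begin{lemma}\label{lem:content}
The integer $e(e-1)M$ is divisible by $d$, and all coefficients of $e(e-1)R$ belong to $d\,\Z[\frac12]$.
\end{lemma}

\begin{proof}
Differentiation with respect to $z$ gives
\[
\sum_{n\geq1}nC_n(t)z^{n-1}=d\,(t-z)(1-2tz+z^2)^{-(d+2)/2}.
\]
The series $(1-w)^{-1/2}=\sum_m\binom{2m}{m}(w/4)^m$ has coefficients in $\Z[\frac12]$, so $nC_n$ has coefficients in $d\,\Z[\frac12]$. At $t=1$ the right-hand side is $d(1-z)^{-d-1}$, so $nC_n(1)\in d\,\Z$. It remains to take $n=e$ and $n=e-1$.
\end{proof}

\section{Inner products in almost tight spherical $2e$-designs}\label{sec:struct}

The next lemma is all we need to know about the structure of an almost tight design.

\begin{lemma}[\cite{GN26,SS26}]\label{lem:sign}
Let $X=\{x_1,\ldots,x_N\}$ be a spherical $2e$-design with $N=M+1$. Then $N$ is even, and $R(\langle x_i,x_j\rangle)=\pm1$ for all $i\neq j$.
\end{lemma}

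\begin{proof}
By Lemma~\ref{lem:proj}~(1), $I-E_0-\cdots-E_e$ is an orthogonal projection of rank $N-M=1$. Hence
\[
NI-R[X]=\varepsilon\varepsilon^{\mathsf T}
\]
for some $\varepsilon\in\R^N$. The diagonal entries give $\varepsilon_i^2=N-M=1$, and the other entries give $R(\langle x_i,x_j\rangle)=-\varepsilon_i\varepsilon_j$. The vector $\varepsilon$ is orthogonal to the range of $E_0$, which is spanned by $\mathbf1$. Thus the $N$ signs $\varepsilon_i$ add up to zero, and $N$ is even.
\end{proof}

\section{Nonexistence of almost tight spherical $2e$-designs}\label{sec:non}

\subsection{Nonexistence in large dimensions}

The idea is as follows. If $d\nmid e(e-1)$, then some prime $p$ divides all coefficients of $R$ and does not divide $N$. Let $F$ be a quotient of $R$ on division by a power of $t$. All entries of $F[X]$ then have positive $p$-adic valuation. For a suitable degree of $F$, one of its eigenvalues does not.

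\begin{theorem}\label{thm:div}
Let $e\geq2$. If $S^{d-1}$ contains an almost tight spherical $2e$-design, then $d$ divides $e(e-1)$. In particular, no such design exists for $d>e(e-1)$.
\end{theorem}

\begin{proof}
Let $X=\{x_1,\ldots,x_N\}$ be such a design, and suppose that $d\nmid e(e-1)$. Choose a power $q$ of a prime $p$ with
\[
q\mid d,\qquad q\nmid e(e-1).
\]
By Lemma~\ref{lem:content}, $p$ divides $M=N-1$. Hence $p\nmid N$, and $p$ is odd because $N$ is even. Let $v$ be an extension of the $p$-adic valuation to the algebraic numbers, with $v(0)=\infty$. Since $p$ is odd, Lemma~\ref{lem:content} shows that every coefficient of $R$ has positive valuation.

Let $k$ be the largest integer such that $k\leq e$ and $k\equiv1\pmod q$. Since $q\nmid e-1$, we have $1\leq k<e$. Since $e<k+q$, none of $k,k+1,\ldots,e-1$ is divisible by $q$. Write
\[
R(t)=t^{e-k}F(t)+S(t),\qquad \deg S<e-k.
\]
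The coefficients of $F$ and $S$ are coefficients of $R$, so they have positive valuation. The polynomial $F$ has degree $k$ and leading coefficient $\ell_e$.

Let $a=\langle x_i,x_j\rangle$, where $i=j$ is allowed. By Lemma~\ref{lem:sign}, $R(a)$ is one of the integers $1,-1,M$, so $a$ is algebraic. We claim that $v(F(a))>0$. This is clear if $v(a)\geq0$. If $v(a)<0$, it follows from
\[
F(a)=\frac{R(a)}{a^{e-k}}-\frac{S(a)}{a^{e-k}},
\]
because the right-hand side is a sum of positive powers of $1/a$ with coefficients of nonnegative valuation. Thus all entries of $F[X]$ have positive valuation. The same is then true of the nonleading coefficients of its characteristic polynomial, and therefore of its eigenvalues.

On the other hand, $F$ is a linear combination of $G_0,\ldots,G_k$ in which $G_k$ has coefficient $\ell_e/\ell_k$. By Lemma~\ref{lem:proj}~(1), $F[X]$ acts on the range of $E_k$ with the eigenvalue
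\[
\theta=N\,\frac{\ell_e}{\ell_k}
=N\prod_{i=k}^{e-1}\frac{d+2i}{i+1}
=\frac{Nk}{e}\prod_{i=k}^{e-1}\Bigl(2+\frac di\Bigr).
\]
For $k\leq i\leq e-1$, we have $v(d/i)>0$ because $q\mid d$ and $q\nmid i$. Hence $v(2+d/i)=v(2)=0$. Moreover, $v(N)=v(k)=0$. It follows that $v(\theta)=-v(e)\leq0$, a contradiction.
\end{proof}

The estimate of $F(a)$ above is a local form of a classical fact: the quotients of an integer polynomial by powers of $t$ take algebraic integer values at the roots of that polynomial.

\subsection{Nonexistence in small dimensions}

By Lemma~\ref{lem:sign}, the polynomial $(t-1)(R^2-1)$ vanishes at every inner product of an almost tight design. We multiply it by a quadratic chosen so that $G_{2e+1}$ and $G_{2e+2}$ do not occur in the product, and then apply Lemma~\ref{lem:proj}~(2).

\begin{theorem}\label{thm:small}
Let $e\geq3$ and $3\leq d\leq e^2+1$. Then $S^{d-1}$ contains no almost tight spherical $2e$-design.
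\end{theorem}

\begin{proof}
Put $u=d+2e-2$ and $W=(t-1)R$. By \eqref{eq:orth}, $(Rg)_0=g(1)$ whenever $\deg g\leq e$. Hence $(Wg)_0=0$ whenever $\deg g<e$, and $W$ is a linear combination of $G_{e+1}$ and $G_e$. Comparing the coefficients of $t^{e+1}$ and $t^e$, we obtain the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
W=U-\alpha G_e,\qquad U=\frac{\ell_e}{\ell_{e+1}}G_{e+1},\qquad
\alpha=1-\frac{\ell_{e-1}}{\ell_e}=\frac{d+e-2}{u}.
\end{equation}
Define
\[
\delta=s_{2e+3}-2s_{e+1}-\alpha^2,\qquad
T=(t-1)(t+2\alpha)+2\alpha^2-\delta,
\]
and
\begin{equation}\label{eq:f}
f=(t-1)(R^2-1)T=(t+2\alpha)W^2+(2\alpha^2-\delta)WR+(1-t)T.
\end{equation}
By \eqref{eq:CD}, $W=\ell_e(t^{e+1}-\alpha t^e-s_{e+1}t^{e-1}+\cdots)$. Modulo polynomials of degree at most $2e$, the three terms on the right-hand side of \eqref{eq:f} are therefore
\[
\ell_e^2\bigl(t^{2e+3}-(3\alpha^2+2s_{e+1})t^{2e+1}\bigr),\qquad
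\ell_e^2(2\alpha^2-\delta)t^{2e+1},\qquad 0.
\]
Their sum is $\ell_e^2(t^{2e+3}-s_{2e+3}t^{2e+1})$. Thus $f$ is a positive multiple of $G_{2e+3}$ plus a polynomial of degree at most $2e$.

Suppose that $X$ is an almost tight $2e$-design with $N$ points. Then $f[X]=0$ by Lemma~\ref{lem:sign}, while the sum of the entries of $f[X]$ is at least $N^2(f)_0$ by Lemma~\ref{lem:proj}~(2). It is therefore enough to prove that $(f)_0>0$.

Since $\deg(tG_e-U)\leq e$, we have $(tG_eU)_0=(U^2)_0$. Using \eqref{eq:orth}, \eqref{eq:CD}, parity, and $(t^2)_0=1/d$, we get
\begin{align*}
\bigl((t+2\alpha)W^2\bigr)_0&=-2\alpha(tG_eU)_0+2\alpha\bigl((U^2)_0+\alpha^2h_e\bigr)=2\alpha^3h_e,\\
(WR)_0&=-\alpha h_e,\\
\bigl((1-t)T\bigr)_0&=2\alpha^2-2\alpha-\delta+\frac{2-2\alpha}{d}.
\end{align*}
Consequently,
\begin{equation}\label{eq:f0}
(f)_0=\delta(\alpha h_e-1)-2(1-\alpha)\Bigl(\alpha-\frac1d\Bigr).
\end{equation}
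By \eqref{eq:const} and \eqref{eq:CD}, the quantities in this formula are
\begin{gather*}
\delta=\frac{(e+1)(2e+3)}{u+2e+4}-\frac{e(e+1)}{u}-\frac{(u-e)^2}{u^2}
=\frac{(d-2)(e^2+2-d)(d+2e-1)}{u^2(d+4e+2)}>0,\\
(1-\alpha)\Bigl(\alpha-\frac1d\Bigr)=\frac{e(d-2)(d+e-1)}{u^2d},\\
\alpha h_e=\binom{d+e-2}{e}=\sum_{j\geq0}\binom ej\binom{d-2}{j}\geq1+e(d-2).
\end{gather*}
Substituting them into \eqref{eq:f0}, we obtain
\[
\frac{u^2}{e(d-2)}\,(f)_0\geq(d-2)(e^2+2-d)\,\frac{d+2e-1}{d+4e+2}-2\,\frac{d+e-1}{d}.
\]
For $3\leq d\leq e^2+1$ and $e\geq3$, we have
\[
(d-2)(e^2+2-d)\geq e^2-1,\qquad
\frac{d+2e-1}{d+4e+2}\geq\frac{2e+2}{4e+5}\geq\frac8{17},\qquad
\frac{d+e-1}{d}\leq\frac{e+2}{3}.
\]
Hence
\[
\frac{u^2}{e(d-2)}\,(f)_0\geq\frac{8(e^2-1)}{17}-\frac{2(e+2)}{3}
=\frac{2}{51}\bigl((e-3)(12e+19)+11\bigr)>0.\qedhere
\]
\end{proof}

\subsection{Classification of almost tight spherical $2e$-designs}

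\begin{theorem}\label{thm:main}
For all integers $e\geq2$ and $d\geq3$, there is no spherical $2e$-design in $S^{d-1}$ with $M(d,e)+1$ points.
\end{theorem}

\begin{proof}
If there were one, Theorem~\ref{thm:div} would give $3\leq d\leq e(e-1)$. This forces $e\geq3$ and contradicts Theorem~\ref{thm:small}.
\end{proof}

Neither hypothesis can be dropped. For $d=2$, the regular $(2e+2)$-gon is an almost tight $2e$-design. For $e=1$, Lemma~\ref{lem:sign} shows that $N=d+2$ is even, and for even $d$ an example is formed by two regular simplices in orthogonal subspaces of dimension $d/2$ \cite{M90}. Thus, for $d\geq2$ and $e\geq1$, an almost tight spherical $2e$-design in $S^{d-1}$ exists if and only if either $d=2$, or $e=1$ and $d$ is even.

\begin{thebibliography}{9}
\bibitem{NN03}
S.~Nikova, V.~Nikov,
Improvement of the Delsarte bound for $\tau$-designs when it is not the best bound possible, {\it Des. Codes Cryptogr.} \textbf{28} (2003), 201--222.
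\end{thebibliography}

\end{document}
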